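\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\def\Om{\Omega}
\def\pp{\partial}
\def\RR{\mathbb{R}}
\def\La{\Lambda}
\def\ga{\gamma}
\def\ep{\varepsilon}
\def\dv{\operatorname{div}}

\begin{document}

\title[A scale-invariant criterion for channel flows]
{A Scale-Invariant Regularity Criterion for Three-Dimensional Channel
Flows in Terms of the Vertical Velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the three-dimensional Navier--Stokes equations in an
infinite channel with no-slip walls. We prove that a Leray--Hopf
solution with $H^1$ data is strong if the baroclinic part of its
vertical velocity belongs to
$L^p_tL^\infty_{x_3}\dot B^{2/p}_{2,\infty}(\RR^2)$ for some
$2<p<\infty$. This condition is scale invariant. It asks for no
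vertical smoothness, and the horizontal smoothness may be of
arbitrarily small order. The same criterion for $u_3$ holds in the
half-space and in $\RR^3$, where it contains the known critical
criteria in $L^p_t\dot H^{1/2+2/p}$ and
$L^p_t\dot B^{1/2+2/p}_{2,\infty}$ with $2<p<\infty$. At a blow-up
time, the $p$-th power of the critical norm diverges at least
logarithmically.
\end{abstract}

\maketitle

\section{Introduction}\label{S-1}

Flow between two parallel walls is the standard testing ground for
wall-bounded turbulence. Its geometry singles out the wall-normal
velocity, which carries momentum and energy from one layer of fluid to
the next. It is natural to ask whether this component alone decides if
the flow remains smooth. We study the question for finite energy flows
in $\Om=\RR^2\times I$, where $I=(-L,L)$. We also allow $I=(0,\infty)$
and $I=\RR$, since the proof is the same. With the viscosity scaled to
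one, the velocity $u=(u_1,u_2,u_3)$ and the pressure $\pi$ satisfy
\begin{align}
&\pp_tu-\Delta u+(u\cdot\nabla)u+\nabla\pi=f,\qquad \nabla\cdot u=0
  &&\text{in }\Om, \label{NS1}\\
&u=0 &&\text{on }\pp\Om, \label{NS2}\\
&u(x,0)=u_0(x) &&\text{in }\Om, \label{NS3}
\end{align}
where the force $f$ and the initial velocity $u_0$ are given.

This system has global weak solutions and, for a short time, a unique
strong solution (see, e.g., \cite{HW80}, \cite{Sohr}). In the presence
of a force the strong solution can break down, even if the force is
smooth (see \cite{LR26} for a simplified proof of OpenAI's
construction). Conditions on one velocity component that prevent
breakdown go back to \cite{NP99}; see also \cite{CT08}, \cite{KZ06},
\cite{ZP10}. The aim has been to reach conditions that are invariant
under the scaling $u\mapsto\lambda u(\lambda x,\lambda^2t)$. In $\RR^3$
this was done by Wolf \cite{W15} for $\nabla u_3\in L^4_tL^2_x$, and by
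Chemin and Zhang \cite{CZ16} for $u_3\in L^p_t\dot H^{1/2+2/p}$ with
$4<p<6$. The latter range was extended to $2\le p<\infty$ in
\cite{CZZ17} and \cite{HLLZ19}. Anisotropic variants are given in
\cite{LZ17}, and the space $L^p_t\dot B^{1/2+2/p}_{2,\infty}$ is treated
in \cite{LYZ26} for $p>2$ and in \cite{GXZ26} for $p=2$. In the Lebesgue
scale, Chae and Wolf \cite{CW21} obtained regularity for
$u_3\in L^p_tL^q_x$ with $2/p+3/q<1$. Wang, Wu and Zhang \cite{WWZ}
reached equality, with the Lorentz space $L^{p,1}_t$ in place of
$L^p_t$.

Much less is known when there are no-slip walls. Cao, Qin and Titi
\cite{CQT} proved regularity in the channel when
$\nabla\widetilde u_3\in L^\infty_tL^2_x$, where $\widetilde u_3$ is the
baroclinic mode of $u_3$ (see (\ref{AVG}) below). Their condition is
subcritical. We show that the walls cost nothing. Let $2<p<\infty$ and
$\ga=2/p$. For $g\in L^2(\RR^2)$ put
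\[
[g]=\sup_{h\in\RR^2\setminus\{0\}}
\frac{\|g(\cdot+h)-g\|_{L^2(\RR^2)}}{|h|^{\ga}},
\]
which is the seminorm of $\dot B^{\ga}_{2,\infty}(\RR^2)$. Our result
(Theorem \ref{T-MAIN}) states that the solution is strong on $[0,T]$
provided that
\begin{equation}\label{CON}
\int_0^T\sup_{x_3\in I}\,[u_3(\cdot,x_3,t)]^p\,dt<\infty .
\end{equation}
In the channel, $u_3$ may be replaced by $\widetilde u_3$.

Condition (\ref{CON}) is scale invariant. It involves only horizontal
increments of $u_3$, and their order $2/p$ may be as small as we wish.
By the energy inequality, every weak solution satisfies (\ref{CON}) with
the supremum in $x_3$ replaced by the $L^2$ norm in $x_3$. To our
knowledge, (\ref{CON}) is the first scale-invariant one-component
criterion for flows with no-slip walls, and it is new in $\RR^3$ as
well. It lowers the hypothesis of \cite{CQT} to the critical one,
$\nabla\widetilde u_3\in L^4_tL^2_x$. By the trace theorem it also
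contains the criteria of \cite{W15}, \cite{CZ16}, \cite{CZZ17},
\cite{HLLZ19} and \cite{LYZ26} for $H^1$ data and $p>2$, all of which
require more than half a derivative in every direction. We do not
reach the endpoints $p=2$ and $p=\infty$. Nor do we settle the case
$u_3\in L^p_tL^q_x$, $2/p+3/q=1$, which remains open. Our condition is
not comparable with those of \cite{CW21} and \cite{WWZ}.

From \cite{CZ16}, \cite{CZZ17} and \cite{HLLZ19} we take the idea of
coupling an $L^r$ estimate, $r<2$, for the vertical vorticity with an
estimate for $\nabla u_3$ in a horizontal Sobolev norm of negative
order. As in \cite{CQT}, we avoid the pressure by applying only
horizontal operators to the solution. We remove extra assumptions on
the initial vorticity by splitting off a linear part, a device also
used in \cite{GXZ26}. The main new point is to measure the vertical
vorticity in $L^2_{x_3}L^r_{x_1,x_2}$ instead of $L^r(\Om)$. Every
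unknown is then square integrable in $x_3$, and every nonlinear term
can be estimated on a single horizontal plane. No vertical Fourier
analysis is needed, so the walls cause no difficulty and $u_3$ need
only be bounded in $x_3$.

\vskip0.1in

We write $x_h=(x_1,x_2)$, $u_h=(u_1,u_2)$, $\nabla_h=(\pp_1,\pp_2)$,
and similarly $\dv_h$ and $\Delta_h$. The Fourier transform is always
taken in $x_h$, and $\La=(-\Delta_h)^{1/2}$. On a horizontal plane we
use, for $\sigma\in\RR$,
\[
|g|_\sigma=\|\La^\sigma g\|_{L^2(\RR^2)},\qquad
\langle g\rangle_\sigma=\sup_{j\in\mathbb Z}\,2^{j\sigma}
\|\hat g\|_{L^2(2^j\le|\xi|<2^{j+1})}.
\]
On $\Om$ we use
\[
\|g\|=\|g\|_{L^2(\Om)},\qquad
\|g\|_{2,r}=\Big(\int_I\|g(\cdot,x_3)\|_{L^r(\RR^2)}^2\,dx_3\Big)^{1/2}.
\]
Unless stated otherwise, the positive constants $c$ and $C$ depend only
on $p$.

Let $H$ and $V$ be the closures in $L^2(\Om)$ and $H^1(\Om)$ of the
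divergence free fields in $C_0^\infty(\Om)$, and let $A$ be the Stokes
operator. Let $u_0\in V$ and $f\in L^2(0,T;L^2(\Om))$, and extend $f$
by zero for $t>T$. A Leray--Hopf weak solution is a field
$u\in C([0,T];H\text{-weak})\cap L^2(0,T;V)$ that satisfies
(\ref{NS1})--(\ref{NS3}) in the weak sense, together with the energy
inequality
\begin{equation}\label{ENG}
\|u(t)\|^2+2\int_0^t\|\nabla u\|^2\,d\tau\le\|u_0\|^2
+2\int_0^t\int_\Om f\cdot u\,dx\,d\tau .
\end{equation}
It is called strong if, in addition,
$u\in C([0,T];V)\cap L^2(0,T;H^2(\Om))$. In that case
$\pp_tu\in L^2(0,T;H)$. We use the following classical facts
(\cite{HW80}, \cite{Serrin}, \cite{Sohr}). There is a unique strong
solution on a maximal interval $[0,T_*)$, and every Leray--Hopf
solution coincides with it there. Moreover, there is $c_\Om>0$ such
that
\begin{equation}\label{LIFE}
T_*-t\ge c_\Om\Big(1+\|u(t)\|_{H^1}^2+\int_0^T\|f\|^2\,d\tau\Big)^{-2},
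\qquad 0\le t<T_* .
\end{equation}

Finally, we recall some inequalities in $\RR^2$ (see, e.g.,
\cite{BCD}). For $g\in L^2(\RR^2)$ and $0\le\sigma<1$,
\begin{gather}
c\,[g]\le\langle g\rangle_\ga\le C[g],\qquad
[g]\le C|g|_0^{1-\ga}|\nabla_hg|_0^{\ga}, \label{BES}\\
\|g\|_{L^{2/(1-\sigma)}}\le C_\sigma|g|_\sigma,\qquad
|g|_{-\sigma}\le C_\sigma\|g\|_{L^{2/(1+\sigma)}} . \label{SOB}
\end{gather}
We denote by $P_j$ smooth Littlewood--Paley projections in $x_h$, with
symbols supported in $2^{j-1}\le|\xi|\le2^{j+1}$. If $g$ is defined on
$\Om$ and vanishes on $\pp\Om$, integration in $x_3$ gives
\begin{equation}\label{AGM}
\sup_{x_3\in I}|g|_\sigma^2\le2\|\La^\sigma g\|\,\|\La^\sigma\pp_3g\| .
\end{equation}

\section{Global Existence of Strong Solutions}\label{S-2}

In this section we prove that (\ref{CON}) rules out a singularity. When
$I=(-L,L)$, the barotropic and baroclinic modes of a function $g$ are
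\begin{equation}\label{AVG}
\overline g(x_h)=\frac1{2L}\int_{-L}^Lg(x_h,x_3)\,dx_3,\qquad
\widetilde g=g-\overline g .
\end{equation}
For a velocity field $u$ we put
\[
a(t)=\sup_{x_3\in I}\,[u_3(\cdot,x_3,t)],\qquad
\Gamma(t)=\int_0^ta^p\,d\tau .
\]
We fix $s$ and $r$, depending only on $p$, such that
\begin{equation}\label{PAR}
\max\Big\{1-\ga,\ \frac{1+\ga}2\Big\}<s<1,\qquad r=\frac2{2-s}.
\end{equation}
Then $s>2/3$ and $1<r<2$. We begin with four lemmas. The first is a
form of the usual product law in the plane.

\begin{lemma}\label{L-TRI}
Let $b\ge0$ and $b'\in\RR$. Suppose that
$\sigma_1,\sigma_2,\sigma_3<1+b$ and
$\sigma_1+\sigma_2+\sigma_3=1+b+b'$. Denote by $\xi_{\min}$ and
$\xi_{\max}$ the least and the greatest of
$|\xi_1|,|\xi_2|,|\xi_3|$, where $\xi_i\in\RR^2$. Then
\[
\int_{\xi_1+\xi_2+\xi_3=0}\xi_{\min}^{\,b}\,\xi_{\max}^{\,b'}\,
|\hat g_1(\xi_1)\hat g_2(\xi_2)\hat g_3(\xi_3)|\,d\xi_1d\xi_2
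\le C\langle g_1\rangle_{\sigma_1}|g_2|_{\sigma_2}|g_3|_{\sigma_3},
\]
where $C$ depends only on the exponents. In particular,
\begin{equation}\label{PROD}
|wg|_0\le C[w]\,|g|_0^{\ga}\,|\nabla_hg|_0^{1-\ga}.
\end{equation}
\end{lemma}

\begin{proof}
Consider the part of the integral where $2^{j_i}\le|\xi_i|<2^{j_i+1}$,
$i=1,2,3$. Let $j_-$ and $j_+$ be the least and the greatest of the
$j_i$. This part vanishes unless the middle index is at least $j_+-2$.
We estimate the factor of lowest frequency in $L^1$ and the other two
in $L^2$. By the Cauchy--Schwarz inequality, the $L^1$ norm is at most
$C2^{j_-}$ times the $L^2$ norm. The contribution is therefore at most
\[
C2^{(1+b)j_-+b'j_+-\sum_i\sigma_ij_i}
\langle g_1\rangle_{\sigma_1}\alpha_{j_2}\alpha'_{j_3}
\le C2^{-\kappa(j_+-j_-)}\langle g_1\rangle_{\sigma_1}
\alpha_{j_2}\alpha'_{j_3}.
\]
Here $\kappa=1+b-\max_i\sigma_i>0$,
$\|\alpha\|_{\ell^2}\le C|g_2|_{\sigma_2}$ and
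$\|\alpha'\|_{\ell^2}\le C|g_3|_{\sigma_3}$. Since
$2(j_+-j_-)\ge|j_1-j_2|+|j_2-j_3|$, we may sum over $j_1$ and then apply
Young's convolution inequality in $j_2,j_3$. To obtain (\ref{PROD}),
take $b=b'=0$ and $(\sigma_1,\sigma_2,\sigma_3)=(\ga,1-\ga,0)$, and use
duality, (\ref{BES}) and interpolation.
\end{proof}

The poloidal part of a divergence free field $u$ is
\begin{equation}\label{POL}
v=\big(\nabla_h\Delta_h^{-1}\dv_hu_h,\ u_3\big).
\end{equation}
The map $u\mapsto v$ is a horizontal Fourier multiplier and an
orthogonal projection in $L^2$. The field $v$ is divergence free, and it
vanishes on $\pp\Om$ if $u$ does. Because $\dv_hu_h=-\pp_3u_3$, it is
determined by $u_3$.

\begin{lemma}\label{L-POL}
Let $u\in V\cap H^2(\Om)$ and $a=\sup_{x_3}[u_3]$. Then
\[
\Big|\int_\Om(u\cdot\nabla)u\cdot\La^{2s}v\,dx\Big|
\le Ca\,\|\La^su\|^{\ga}\,\|\La^s\nabla u\|^{2-\ga}.
\]
\end{lemma}

\begin{proof}
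The left-hand side is continuous on $H^2(\Om)$, and a sharp Fourier
cutoff in $x_h$ does not increase the right-hand side. Hence we may
assume that $\hat u$ is supported in an annulus $1/n\le|\xi|\le n$. This
justifies the integrations by parts below. Write $w=u_3$ and
$\delta=\dv_hu_h=-\pp_3w$, and sum repeated indices over $i,j\in\{1,2\}$.
We have $\La^{2s}v_h=-\nabla_h\La^{2s-2}\delta$ and
\[
\dv_h\big((u_h\cdot\nabla_h)u_h\big)
=\pp_iu_j\,\pp_ju_i+u_h\cdot\nabla_h\delta .
\]
So the integral equals $J_1+J_2+J_3+J_4$, where
\begin{align*}
J_1&=\int_\Om w\,\pp_3u\cdot\La^{2s}v\,dx, &
J_2&=\int_\Om(u_h\cdot\nabla_hw)\,\La^{2s}w\,dx,\\
J_3&=\int_\Om\pp_iu_j\,\pp_ju_i\,\La^{2s-2}\delta\,dx, &
J_4&=\int_\Om(u_h\cdot\nabla_h\delta)\,\La^{2s-2}\delta\,dx .
\end{align*}
We claim that
\begin{equation}\label{JK}
|J_k|\le C\int_I[w]\,|\nabla u|_s\,|u|_{1+s-\ga}\,dx_3,\qquad k=1,2,3,4.
\end{equation}
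Since $|u|_{1+s-\ga}\le|u|_s^\ga|\nabla u|_s^{1-\ga}$, the lemma follows
from (\ref{JK}) and H\"older's inequality in $x_3$.

For $J_1$, apply Lemma \ref{L-TRI} on each plane to $w$, $\pp_3u$ and
$\La^{2s}v$, with $b=b'=0$ and exponents $(\ga,\,s,\,1-\ga-s)$.

In $J_2$, let $\xi_1,\xi_2$ be the frequencies of the two factors $w$,
and let $\xi_3$ be that of $u_h$. After symmetrization the symbol is a
constant multiple of
\[
\xi_1|\xi_2|^{2s}+\xi_2|\xi_1|^{2s}
=\xi_1\big(|\xi_2|^{2s}-|\xi_1|^{2s}\big)-\xi_3|\xi_1|^{2s}.
\]
As $2s>1$, this is bounded by $C\xi_{\min}\xi_{\max}^{2s}$. Indeed, the
right side gives the bound when $\xi_{\min}=|\xi_3|$, and the left side
gives it otherwise. Apply Lemma \ref{L-TRI} with $b=1$, $b'=2s$ and
exponents $(\ga,\,1+s,\,1+s-\ga)$.

In $J_3$ we substitute $\delta=-\pp_3w$ and integrate by parts in $x_3$.
Since $w=0$ on $\pp\Om$,
\[
J_3=2\int_\Om(\La^{2s-2}w)\,\pp_j\pp_3u_i\,\pp_iu_j\,dx .
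\]
Apply Lemma \ref{L-TRI} with $b=b'=0$ and exponents
$(\ga+2-2s,\,s-1,\,s-\ga)$. The first exponent is less than $1$ by
(\ref{PAR}).

For $J_4$ we introduce the form
\[
\mathcal B(U,g,g')=\int_{\RR^2}U\cdot\big(\nabla_hg\,\La^{2s-2}g'
+\nabla_hg'\,\La^{2s-2}g\big)\,dx_h .
\]
The same integration by parts gives
\[
2J_4=\int_I\mathcal B(u_h,\delta,\delta)\,dx_3
=\int_I\big(\mathcal B(\pp_3u_h,\delta,w)
+\mathcal B(u_h,\pp_3\delta,w)\big)\,dx_3 .
\]
As a trilinear form in $\La^{2s-2}w$, $\La^{2s-2}g$ and $U$, the
quantity $\mathcal B(U,g,w)$ has a symbol proportional to
$\xi_1|\xi_1|^{2-2s}+\xi_2|\xi_2|^{2-2s}$. The map
$\xi\mapsto\xi|\xi|^{2-2s}$ is odd, so the mean value theorem bounds
this symbol by $C|\xi_3|\,\xi_{\max}^{2-2s}$. We absorb $|\xi_3|$ into
$\hat U$ and apply Lemma \ref{L-TRI} with $b=0$, $b'=2-2s$ and
$\sigma_1=\ga+2-2s$. This yields
\[
|\mathcal B(U,g,w)|\le C[w]\,|g|_{\sigma_2+2s-2}\,|U|_{\sigma_3+1}
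\quad\text{if }\sigma_2,\sigma_3<1,\ \ \sigma_2+\sigma_3=1-\ga .
\]
By (\ref{PAR}), both $(\sigma_2,\sigma_3)=(2-s-\ga,\,s-1)$ and
$(\sigma_2,\sigma_3)=(1-s,\,s-\ga)$ are admissible. They give
\begin{align*}
|\mathcal B(\pp_3u_h,\delta,w)|&\le C[w]\,|\delta|_{s-\ga}\,|\pp_3u_h|_s,\\
|\mathcal B(u_h,\pp_3\delta,w)|&\le C[w]\,|\pp_3\delta|_{s-1}\,|u_h|_{1+s-\ga}.
\end{align*}
Since $|\delta|_{s-\ga}\le|u|_{1+s-\ga}$ and
$|\pp_3\delta|_{s-1}\le|\pp_3u|_s$, this proves (\ref{JK}).
\end{proof}

The next lemma will control the production of vertical vorticity by
vertical shear.

\begin{lemma}\label{L-SRC}
Let $w\in H^1(\RR^2)$, $W\in H^s(\RR^2)$ and $g\in L^{2/s}(\RR^2)$.
Suppose that
\[
\|g(\cdot+h)-g\|_{L^{2/s}}\le\min\{M_0,\,M_1|h|\}^s
\qquad\text{for all }h\in\RR^2 .
\]
Then, for $i=1,2$,
\[
\Big|\int_{\RR^2}W\,\pp_iw\,g\,dx_h\Big|
\le C[w]\,|W|_s\,M_0^{s+\ga-1}M_1^{1-\ga}.
\]
\end{lemma}

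\begin{proof}
The kernel of $P_j$ has mean zero, so
$\|P_jg\|_{L^{2/s}}\le C\min\{M_0,2^{-j}M_1\}^s$. Let $w_k$ be the part
of $w$ with $2^k\le|\xi|<2^{k+1}$. By (\ref{BES}),
$|\pp_iw_k|_0\le C2^{k(1-\ga)}[w]$. For $k\le j+1$ we use H\"older's
inequality and (\ref{SOB}):
\[
\Big|\int W\,\pp_iw_k\,P_jg\Big|
\le C2^{k(1-\ga)}[w]\,|W|_s\,\|P_jg\|_{L^{2/s}} .
\]
For $k\ge j+2$, only the frequencies $|\xi|\ge2^{k-1}$ of $W$
contribute. Bernstein's inequality gives
$\|P_jg\|_{L^\infty}\le C2^{js}\|P_jg\|_{L^{2/s}}$, and hence
\[
\Big|\int W\,\pp_iw_k\,P_jg\Big|
\le C2^{k(1-\ga)}[w]\,2^{-ks}|W|_s\,2^{js}\|P_jg\|_{L^{2/s}} .
\]
Because $0<1-\ga<s$, summation over $k$ and then over $j$ gives the
bound
\[
C[w]\,|W|_s\sum_j2^{j(1-\ga)}\min\{M_0,2^{-j}M_1\}^s
\le C[w]\,|W|_s\,M_0^{s+\ga-1}M_1^{1-\ga}.\qedhere
\]
\end{proof}

Given a divergence free field
$u\in C([0,T];V)\cap L^2(0,T;H^2(\Om))$, define
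\[
\mathcal L\zeta=\pp_t\zeta+\dv_h(u_h\zeta)+u_3\pp_3\zeta-\Delta\zeta,
\qquad
S=\pp_3u_1\,\pp_2u_3-\pp_3u_2\,\pp_1u_3 .
\]
Since $u\in L^\infty(0,T;L^6)$, the spatial part of $\mathcal L$ is a
bounded form on $H^1_0(\Om)$ that satisfies G\aa rding's inequality. So
the Dirichlet problem for $\mathcal L$, with initial value in $L^2$ and
right-hand side in $L^2(0,T;H^{-1})$, has a unique solution in
$C([0,T];L^2)\cap L^2(0,T;H^1_0)$ (see \cite{LM}). The function $S$ is
an admissible right-hand side, because
$\|S\|_{L^{6/5}}\le C\|\nabla u\|\,\|\nabla u\|_{L^3}$. The following
lemma is the main step.

\begin{lemma}\label{L-VOR}
Let $u$ be as above, with $\Gamma(T)<\infty$. Let $\theta$ solve
\[
\mathcal L\theta=S,\qquad\theta|_{\pp\Om}=0,\qquad\theta(0)=0 .
\]
For every $\ep>0$ there is $\lambda_\ep>0$, depending only on $\ep$ and
$p$, with the following property. If $\lambda\ge\lambda_\ep$ and
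$\rho(t)=e^{-\lambda\Gamma(t)}$, then for all $t\in[0,T]$
\begin{equation}\label{VOR}
\rho(t)\|\theta(t)\|_{2,r}^2
+\int_0^t\rho\Big(c\|\nabla\theta\|_{2,r}^2
+\frac\lambda2a^p\|\theta\|_{2,r}^2\Big)d\tau
\le\ep\int_0^t\rho\,\|\La^s\pp_3u\|^2\,d\tau .
\end{equation}
\end{lemma}

\begin{proof}
{\it Step 1: regularization.} Let $u^n$ be the part of $u$ with
$|\xi|\le n$. It is divergence free, and
$u^n\to u$ in $C([0,T];H^1)\cap L^2(0,T;H^2)$. The corresponding
solutions $\theta^n$ therefore converge to $\theta$ in
$C([0,T];L^2)\cap L^2(0,T;H^1)$. Also $[u^n_3]\le a$ and
$\|\La^s\pp_3u^n\|\le\|\La^s\pp_3u\|$. By Fatou's lemma it suffices to
prove (\ref{VOR}) for $u^n$ and $\theta^n$, with $a$ and $\rho$
unchanged. We drop the index $n$. Now $u$, $\nabla_hu$ and
$\pp_3u_3=-\dv_hu_h$ are bounded, so $\theta$ solves the heat equation
with a right-hand side in $L^2(\Om\times(0,T))$. Thus
\[
\theta\in C([0,T];H^1_0)\cap L^2(0,T;H^2),\qquad
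\pp_t\theta\in L^2(0,T;L^2).
\]

For $\kappa>0$ and $y\in\RR$ let
\[
\beta(y)=(y^2+\kappa^2)^{r/2}-\kappa^r,\qquad
\mu(y)=(y^2+\kappa^2)^{(r-2)/4},\qquad\psi(y)=y\mu(y).
\]
Direct computation gives
\begin{equation}\label{BETA}
\begin{gathered}
\beta'=r\psi\mu,\qquad r(r-1)\mu^2\le\beta''\le r\mu^2,\qquad
\tfrac r2\mu\le\psi'\le\mu,\\
\tfrac r2\psi^2\le\beta\le y\beta'=r\psi^2 .
\end{gathered}
\end{equation}
Since $|\psi|\le(y^2+\kappa^2)^{r/4}$ and $s-1=(r-2)/r<0$, we also have
$\beta''/\psi'\le2\mu\le2|\psi|^{s-1}$. Integrating in the variable
$\psi$, we obtain
\begin{equation}\label{HOL}
|\beta'(y)-\beta'(z)|\le C|\psi(y)-\psi(z)|^s .
\end{equation}
No constant below depends on $\kappa$ or $n$.

{\it Step 2: the balance on one plane.} Put
\[
\Psi=\psi(\theta),\qquad
m=\int_{\RR^2}\beta(\theta)\,dx_h,\qquad
F=\int_{\RR^2}u_3\big(\theta\beta'(\theta)-\beta(\theta)\big)\,dx_h .
\]
Multiply the equation by $\beta'(\theta)$ and integrate over $\RR^2$.
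We have
\[
-\int_{\RR^2}\beta'\dv_h(u_h\theta)\,dx_h
=\int_{\RR^2}(\theta\beta'-\beta)\,\pp_3u_3\,dx_h
=\pp_3F-\int_{\RR^2}u_3\theta\beta''\pp_3\theta\,dx_h .
\]
Therefore
\begin{equation}\label{PLANE}
\pp_tm+\int_{\RR^2}\beta''|\nabla\theta|^2\,dx_h=\pp_3(\pp_3m+F)+R,
\end{equation}
where
\[
R=-\int_{\RR^2}u_3(\theta\beta''+\beta')\,\pp_3\theta\,dx_h
+\int_{\RR^2}S\beta'\,dx_h .
\]
For fixed $\kappa$ the function $\beta''$ is bounded. Hence $m$ is
bounded, each term of (\ref{PLANE}) lies in $L^1(I\times(0,T))$, and
$\pp_3m+F$ vanishes at both ends of $I$. By (\ref{BETA}), $m$ is
comparable to $|\Psi|_0^2$, the integral on the left of (\ref{PLANE}) is
comparable to $|\nabla\Psi|_0^2$, and
\begin{equation}\label{MF}
|\pp_3m|\,|F|\le C|\Psi|_0|\pp_3\Psi|_0\cdot|u_3\Psi|_0|\Psi|_0
\le Cm\,|u_3\Psi|_0\,|\nabla\Psi|_0 .
\end{equation}
By (\ref{HOL}), Lemma \ref{L-SRC} applies to $g=\beta'(\theta)$ with
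$M_0=C|\Psi|_0$ and $M_1=C|\nabla\Psi|_0$. Thus
\begin{equation}\label{REST}
|R|\le C|u_3\Psi|_0\,|\nabla\Psi|_0
+Ca\,|\pp_3u|_s\,|\Psi|_0^{s+\ga-1}\,|\nabla\Psi|_0^{1-\ga}.
\end{equation}

{\it Step 3: integration in $x_3$.} We multiply (\ref{PLANE}) by
$m^{2/r-1}=m^{1-s}$ and integrate over $I$. For $\ell>0$, integration by
parts and (\ref{MF}) give
\begin{align*}
\int_I(m+\ell)^{1-s}\pp_3(\pp_3m+F)\,dx_3
&=-(1-s)\int_I(m+\ell)^{-s}\pp_3m\,(\pp_3m+F)\,dx_3\\
&\le C\int_Im^{1-s}|u_3\Psi|_0\,|\nabla\Psi|_0\,dx_3 .
\end{align*}
We let $\ell\to0$ by dominated convergence. Now set
\[
N=m^{1/r},\qquad d=m^{(1-s)/2}|\nabla\Psi|_0,\qquad
M=\int_IN^2\,dx_3,\qquad D=\int_Id^2\,dx_3 .
\]
Since $1/r=1-s/2$, the quantity $N$ is comparable to
$m^{(1-s)/2}|\Psi|_0$. So (\ref{PROD}) yields
\[
m^{1-s}|u_3\Psi|_0\,|\nabla\Psi|_0\le Ca\,N^\ga d^{2-\ga},
\]
and also
\[
m^{1-s}|\Psi|_0^{s+\ga-1}|\nabla\Psi|_0^{1-\ga}\le CN^\ga d^{1-\ga}.
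\]
By (\ref{REST}) and H\"older's inequality in $x_3$, we arrive at
\[
\frac{dM}{dt}+2cD\le Ca\,M^{\ga/2}D^{1-\ga/2}
+Ca\,\|\La^s\pp_3u\|\,M^{\ga/2}D^{(1-\ga)/2}.
\]
As $p=2/\ga$, Young's inequality gives
\[
\frac{dM}{dt}+cD\le\ep\|\La^s\pp_3u\|^2+C_\ep a^pM .
\]
For $\lambda\ge\lambda_\ep=2C_\ep$ we multiply by $\rho$ and integrate,
using $M(0)=0$. The result is (\ref{VOR}) with $M$ and $D$ in place of
$\|\theta\|_{2,r}^2$ and $\|\nabla\theta\|_{2,r}^2$.

{\it Step 4: the limit $\kappa\to0$.} As $\kappa$ decreases to zero,
$\beta(y)$ increases to $|y|^r$ and $\mu(y)^2$ increases to $|y|^{r-2}$.
Hence $M$ increases to $\|\theta\|_{2,r}^2$, which is therefore finite.
On almost every plane,
\[
\liminf_{\kappa\to0}d^2\ge c\,\|\theta\|_{L^r(\RR^2)}^{2-r}
\int_{\{\theta\ne0\}}|\theta|^{r-2}|\nabla\theta|^2\,dx_h
\ge c\,\|\nabla\theta\|_{L^r(\RR^2)}^2 .
\]
The last step uses H\"older's inequality and the fact that
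$\nabla\theta=0$ almost everywhere on $\{\theta=0\}$. Fatou's lemma now
gives (\ref{VOR}).
\end{proof}

\begin{theorem}\label{T-MAIN}
Let $\Om=\RR^2\times I$, where $I$ is $(-L,L)$, $(0,\infty)$ or $\RR$.
Let $2<p<\infty$, $0<T<\infty$, $u_0\in V$ and
$f\in L^2(0,T;L^2(\Om))$. Let $u$ be a Leray--Hopf weak solution of
{\em(\ref{NS1})--(\ref{NS3})} on $[0,T]$, and suppose that
\begin{equation}\label{HYP}
\Gamma(T)=\int_0^T\ \sup_{x_3\in I}\ \sup_{h\ne0}\
\frac{\|u_3(\cdot+h,x_3,t)-u_3(\cdot,x_3,t)\|_{L^2(\RR^2)}^p}{|h|^2}
\,dt<\infty .
\end{equation}
Then $u$ is strong on $[0,T]$. Moreover, for $0\le t\le T$,
\begin{equation}\label{BOUND}
\|\nabla u(t)\|^2+\int_0^t\|Au\|^2\,d\tau\le C(1+K_1)^3e^{C\Gamma(t)},
\end{equation}
where $C$ depends only on $p$, and
\[
K_1=\|u_0\|_{H^1}^2+(1+T)\int_0^T\|f\|^2\,d\tau .
\]
If $I=(-L,L)$, then {\em(\ref{HYP})} is equivalent to the same condition
on $\widetilde u_3$.
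\end{theorem}

\begin{proof}
The energy inequality (\ref{ENG}) gives
\begin{equation}\label{K1}
\sup_{0\le t\le T}\|u(t)\|^2+\int_0^T\|\nabla u\|^2\,d\tau\le CK_1 .
\end{equation}
If $I=(-L,L)$, then (\ref{BES}) and the Cauchy--Schwarz inequality give
$[\overline u_3]\le CL^{-1/2}\|u\|^{1-\ga}\|\nabla u\|^\ga$. Since
$p\ga=2$, it follows that
\begin{equation}\label{BAR}
\int_0^T[\overline u_3]^p\,d\tau\le C(K_1/L)^{p/2}.
\end{equation}
This proves the last assertion.

The solution $u$ coincides with the maximal strong solution as long as
the latter exists. We will prove (\ref{BOUND}) for every $t\le T$ with
$t<T_*$. If $T_*\le T$, then (\ref{BOUND}) and (\ref{K1}) keep
$\|u(t)\|_{H^1}$ bounded as $t\to T_*$, which contradicts (\ref{LIFE}).
Hence $T<T_*$, and the theorem follows. From now on, $t\le T$ and
$t<T_*$. We write
\[
X=\|\La^su\|,\qquad Y=\|\La^s\nabla u\| .
\]
Since $u$ is strong and $s<1$, we know that $X\in L^\infty(0,t)$ and
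$Y\in L^2(0,t)$.

Let $\omega=\pp_1u_2-\pp_2u_1$ be the vertical vorticity. It involves
only tangential derivatives, so it vanishes on $\pp\Om$. Taking the
horizontal curl of (\ref{NS1}), we find
\[
\mathcal L\omega=S+\pp_1f_2-\pp_2f_1 .
\]
By uniqueness, $\omega=\eta+\theta$. Here $\theta$ is the function of
Lemma \ref{L-VOR}, and $\eta$ solves
\[
\mathcal L\eta=\pp_1f_2-\pp_2f_1,\qquad\eta|_{\pp\Om}=0,\qquad
\eta(0)=\omega(0).
\]
Testing this equation with $\eta$ and using (\ref{PROD}), we get
\begin{align*}
\frac12\frac{d\|\eta\|^2}{dt}+\|\nabla\eta\|^2
&=-2\int_\Om u_3\eta\,\pp_3\eta\,dx
+\int_\Om(f_1\pp_2\eta-f_2\pp_1\eta)\,dx\\
&\le Ca\|\eta\|^\ga\|\nabla\eta\|^{2-\ga}+\|f\|\,\|\nabla\eta\| .
\end{align*}
By Young's inequality,
\begin{equation}\label{ETA}
\frac{d\|\eta\|^2}{dt}+\|\nabla\eta\|^2\le Ca^p\|\eta\|^2+C\|f\|^2 .
\end{equation}

Next, let $v$ be the poloidal part (\ref{POL}) of $u$. The field
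$\La^{2s}v$ lies in $L^2(0,t;L^2)$, is divergence free and has zero
normal trace. It is therefore orthogonal to $\nabla\pi$. Taking the
inner product of (\ref{NS1}) with it, we obtain
\[
\frac12\frac{d\|\La^sv\|^2}{dt}+\|\La^s\nabla v\|^2
=\int_\Om\big(f-(u\cdot\nabla)u\big)\cdot\La^{2s}v\,dx .
\]
Since $1\le2s\le1+s$, we have $\|\La^{2s}v\|\le\|\nabla u\|+Y$. By Lemma
\ref{L-POL} and Young's inequality, for every $\ep>0$,
\begin{equation}\label{VEE}
\frac{d\|\La^sv\|^2}{dt}+\|\La^s\nabla v\|^2
\le\ep Y^2+C_\ep\big(a^pX^2+\|f\|^2+\|\nabla u\|^2\big).
\end{equation}

We now recover $u$ from $v$, $\eta$ and $\theta$. Put
\begin{align*}
\mathcal E&=\|\La^sv\|^2+\|\eta\|^2+\|\theta\|_{2,r}^2,\\
\mathcal D&=\|\La^s\nabla v\|^2+\|\nabla\eta\|^2+\|\nabla\theta\|_{2,r}^2 .
\end{align*}
We have $u-v=(-\pp_2,\pp_1,0)\Delta_h^{-1}\omega$. Therefore
$|\xi|^s|\hat u-\hat v|$ is at most $|\hat u|$ when $|\xi|\le1$, and at
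most $|\hat\eta|+|\xi|^{s-1}|\hat\theta|$ when $|\xi|\ge1$. By
(\ref{SOB}) with $\sigma=1-s$, we have
$|\theta|_{s-1}\le C\|\theta\|_{L^r(\RR^2)}$. The same argument applies
to each first derivative. Together with (\ref{K1}), this gives
\begin{equation}\label{REC}
X^2\le C_0(\mathcal E+K_1),\qquad Y^2\le C_0(\mathcal D+\|\nabla u\|^2),
\end{equation}
where $C_0$ depends only on $p$.

Multiply (\ref{ETA}) and (\ref{VEE}) by $\rho=e^{-\lambda\Gamma}$,
integrate in time, and add (\ref{VOR}). If $\lambda$ is large enough in
terms of $\ep$ and $p$, then by (\ref{K1})
\[
\rho(t)\mathcal E(t)+\int_0^t\rho\Big(c\mathcal D
+\frac\lambda2a^p\mathcal E\Big)d\tau
\le C_\ep K_1+\int_0^t\rho\big(2\ep Y^2+C_\ep a^pX^2\big)\,d\tau .
\]
The right-hand side is finite, and hence so is the left. We insert
(\ref{REC}), choose $\ep=c/(4C_0)$, and then fix $\lambda$ with
$\lambda\ge2C_0C_\ep$ as well. The terms in $\mathcal D$ and
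$\mathcal E$ on the right are absorbed by the left. Since
$\int_0^t\rho\,a^p\,d\tau\le1/\lambda$, what remains is
\[
\rho(t)\mathcal E(t)+\frac c2\int_0^t\rho\,\mathcal D\,d\tau\le CK_1 .
\]
The weight $\rho$ is nonincreasing and $s>2/3$. So (\ref{REC}) and
(\ref{K1}) imply
\begin{equation}\label{K2}
\sup_{0\le\tau\le t}\|\La^{2/3}u\|^2
+\int_0^t\|\La^{2/3}\nabla u\|^2\,d\tau\le K_2,
\qquad K_2=CK_1e^{\lambda\Gamma(t)}.
\end{equation}

It remains to estimate the full gradient. The inner product of
(\ref{NS1}) with $Au$ gives
\[
\frac{d\|\nabla u\|^2}{dt}+\|Au\|^2\le2\|f\|^2+2\|(u\cdot\nabla)u\|^2 .
\]
By H\"older's inequality, (\ref{SOB}), (\ref{AGM}) and interpolation,
\begin{align*}
\|(u\cdot\nabla)u\|^2
&\le\sup_{x_3}\|u\|_{L^6(\RR^2)}^2\,\|\nabla u\|_{2,3}^2\\
&\le C\|\La^{2/3}u\|\,\|\La^{2/3}\pp_3u\|\,\|\La^{1/3}\nabla u\|^2\\
&\le C\|\La^{2/3}u\|\,\|\nabla u\|\,\|\La^{2/3}\nabla u\|^2 .
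\end{align*}
Let $Z=\sup_{0\le\tau\le t}\|\nabla u(\tau)\|$. Integrating in time and
using (\ref{K2}), we obtain
\[
Z^2+\int_0^t\|Au\|^2\,d\tau\le CK_1+CZK_2^{3/2}.
\]
Young's inequality now yields (\ref{BOUND}), and the proof is complete.
\end{proof}

We record some special cases. The case $q=2$ of the first one is the
critical form of the theorem of \cite{CQT}. The third involves a single
entry of the velocity gradient.

\begin{corollary}\label{C-1}
Let $\Om$, $p$, $T$, $u_0$, $f$ be as in Theorem \ref{T-MAIN}, and let
$u$ be a Leray--Hopf solution. Let $g=u_3$; in the channel one may also
take $g=\widetilde u_3$. Then $u$ is strong on $[0,T]$ if any one of the
following holds:
\begin{itemize}
\item[(1)] $\nabla g\in L^p(0,T;L^q(\Om))$, where $2/p+3/q=2$ and
$3/2<q\le2$;
\item[(2)] $g\in L^p(0,T;B^{1/2+2/p}_{2,\infty}(\Om))$, and in
particular $g\in L^p(0,T;H^{1/2+2/p}(\Om))$;
\item[(3)] $\pp_3u_3\in L^p(0,T;L^1(I;\dot B^{2/p}_{2,\infty}(\RR^2)))$.
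\end{itemize}
\end{corollary}

\begin{proof}
(1) On almost every vertical line, $P_jg$ has mean zero or tends to
zero at an end of $I$. Hence
$\sup_{x_3}|P_jg|^q\le q\int_I|P_jg|^{q-1}|\pp_3P_jg|\,dx_3$. Integrate
in $x_h$, and use $\|P_jg\|_{L^q}\le C2^{-j}\|\nabla_hg\|_{L^q}$ and
Bernstein's inequality. This gives
\[
\sup_{x_3}|P_jg|_0\le C2^{j(2/q-1)}2^{-j(1-1/q)}\|\nabla g\|_{L^q(\Om)}
=C2^{-j\ga}\|\nabla g\|_{L^q(\Om)}.
\]
By (\ref{BES}), $\sup_{x_3}[g]\le C\|\nabla g\|_{L^q(\Om)}$.

(2) The trace on a horizontal plane maps $B^{1/2+\ga}_{2,\infty}(\Om)$
into $B^\ga_{2,\infty}(\RR^2)$, uniformly in the height of the plane
(see \cite{Triebel}).

(3) Since $u_3$ vanishes at the ends of $I$, Minkowski's inequality
gives $\sup_{x_3}[u_3]\le\int_I[\pp_3u_3]\,dx_3$.

In each case Theorem \ref{T-MAIN} applies.
\end{proof}

Because (\ref{BOUND}) contains only one exponential, it also gives a
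rate. This is the rate at which $\Gamma$ would grow for a self-similar
singularity.

\begin{corollary}\label{C-2}
Let $\Om$, $p$, $T$, $u_0$, $f$ be as in Theorem \ref{T-MAIN}, and
suppose that the strong solution ceases to exist at a time $T_*\le T$.
Then
\[
\int_0^t\sup_{x_3\in I}\,[u_3(\cdot,x_3,\tau)]^p\,d\tau
\ge c\log\frac1{T_*-t}-C',\qquad0\le t<T_*,
\]
where $c>0$ depends only on $p$, and $C'$ depends on $p$, $K_1$ and
$\Om$. In the channel the same holds for $\widetilde u_3$.
\end{corollary}

\begin{proof}
We may assume $\Gamma(t)<\infty$. Apply (\ref{BOUND}) on $[0,t]$ and
combine it with (\ref{K1}) and (\ref{LIFE}). This gives
\[
c_\Om^{1/2}(T_*-t)^{-1/2}\le C(1+K_1)^3e^{C\Gamma(t)},
\]
and it remains to take logarithms. For $\widetilde u_3$, use
(\ref{BAR}).
\end{proof}

\end{document}
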